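\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Next}{Next}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Complete Streett Supermartingales for Stochastic Verification, Control and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Streett Supermartingales}
\institute{}
\maketitle

\begin{abstract}
Streett supermartingales are a sound proof rule for almost-sure $\omega$-regular specifications. We give versions of this rule that are also complete, for verification and for control, with and without an adversary. For Markov chains on arbitrary measurable spaces, it is enough to let the required decrease depend on the value of the certificate. One function and one inequality per Streett pair then characterise almost-sure acceptance, and one further function characterises the acceptance probability with no approximation error. For Borel control systems, these certificates capture every achievable probability, using deterministic policies with a clock and finite memory. Our main result concerns stochastic games with Borel state and action spaces, and assumes no compactness, continuity or bound on branching. We show that a single bounded supermartingale, defined over the state and one countable-ordinal counter per pair, certifies the optimal guarantee of all Borel policies. We also prove that the ordinals are unavoidable and that a ranking function of the state cannot take the place of the counters.

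\keywords{$\omega$-regular verification \and Stochastic control \and Stochastic games \and Martingale theory \and Completeness}
\end{abstract}

\section{Introduction}

A probabilistic program or a stochastic control system usually has infinitely many states, so its temporal properties cannot be checked by exploring them. A supermartingale certificate replaces exploration by inequalities about a single step of the system. A rule based on such certificates is \emph{sound} if a certificate implies the property, and \emph{complete} if the property implies that a certificate exists. Completeness tells the user that a failed search calls for a richer class of functions rather than a different rule.

Abate, Giacobbe and Roy~\cite{AGR24} introduced supermartingale certificates for all $\omega$-regular properties. These properties reduce to Streett pairs $(A,B)$, each asking that $A$ be visited finitely often or $B$ infinitely often. Their main theorem states that a pair holds almost surely if a nonnegative function $V$ and constants $\epsilon,M>0$ satisfy
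\begin{equation}\label{eq:agr}
 E[V(X_{t+1})\mid\mathcal F_t]\le V(X_t)-\epsilon\,\one_{A\setminus B}(X_t)+M\,\one_B(X_t).
\end{equation}
This rule is incomplete~\cite{KU26}. Complete rules have since been found for almost-sure acceptance by Markov chains. They use distribution-valued certificates~\cite{KU26}, or several scalar functions per pair, first on countable spaces~\cite{AGIR26} and then on standard Borel spaces~\cite{KMMS26,LMSS26}. For probabilities below one, the scalar rule of~\cite{AGIR26} is complete up to an arbitrarily small error.

These completeness results leave out nondeterminism. Yet programs receive inputs, controllers choose actions, and disturbances often have no known distribution. Figure~\ref{fig:alarm} shows the difficulty. An adversary picks an initial level $x\ge0$. It can then raise an alarm at the cost of one level, or try to move to another level at the risk of ending the run. Infinitely many alarms require an infinite total climb, which succeeds with probability zero. However, the adversary can obtain any prescribed finite number of alarms with certainty. We will see that no scalar certificate in the style of~\eqref{eq:agr} proves that the alarms stop, even with the help of an ordinal-valued ranking function.

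\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small,st/.style={draw,circle,minimum size=10mm,inner sep=0pt}]
\node[st] (i) at (0,0) {$s_0$};
\node[st] (x) at (3,0) {$x$};
\node[st,fill=red!15] (a) at (6,0) {$a_{x-1}$};
\node[st] (z) at (8.4,0) {$x-1$};
\coordinate (m) at (3,-1.5);
\node[st] (y) at (6,-1.5) {$y$};
\node[st] (k) at (0,-1.5) {$\dagger$};
\draw[->] (i) -- node[above] {pick $x$} (x);
\draw[->] (x) -- node[above] {fire, if $x\ge1$} (a);
\draw[->] (a) -- (z);
\draw (x) -- node[right] {move to $y$} (m);
\fill (m) circle (1.5pt);
\draw[->] (m) -- node[below] {$2^{-|x-y|}$} (y);
\draw[->] (m) -- node[below] {$1-2^{-|x-y|}$} (k);
\end{tikzpicture}
\caption{An adversarial system over real levels $x,y\ge0$, with alarm states $a_x$ and a sink $\dagger$. It satisfies $\mathsf{FG}\,\neg\text{alarm}$ almost surely against every adversary.}
\label{fig:alarm}
\end{figure}

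We resolve this by attaching to each pair a counter that ranges over a countable ordinal. The counter must drop at $A\setminus B$, may be reset at $B$, and may not grow elsewhere. The certificate bounds the probability that some counter runs out. Soundness is elementary. The substance is completeness: on uncountable state and action spaces, one countable ordinal serves against all adversaries, and the certificate need not depend on the history.

Our contribution has three parts.
\begin{description}
\item[Verification] For Markov chains on any measurable space, replacing the constant $\epsilon$ in~\eqref{eq:agr} by a nonincreasing function of $V$ makes the condition necessary as well as sufficient (Theorem~\ref{thm:as}). One further function gives an exact quantitative rule (Theorem~\ref{thm:quant}).
\item[Control] Without an adversary, these certificates capture everything that any policy achieves (Theorem~\ref{thm:control}). With an adversary, counter supermartingales are sound, and they are complete for Borel policies (Theorems~\ref{thm:sound} and~\ref{thm:complete}). To our knowledge, this is the first complete supermartingale rule for $\omega$-regular properties of infinite-state systems with adversarial nondeterminism.
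\item[Limits] The ordinals, the counters and the measurability conditions in our main theorem cannot be dispensed with (Propositions~\ref{prop:ord}--\ref{prop:meas}).
\end{description}
Our results concern the existence of certificates; we do not give a synthesis algorithm. Proofs are in Appendix~\ref{app}.

\section{Streett Supermartingales with Variable Decrease}\label{sec:chains}

Let $\{X_t\}$ be a time-homogeneous Markov chain on a measurable space $(S,\Sigma)$, with initial distribution $\mu$ and transition kernel $T$. We write $\Post f(s)=\int f(y)\,T(s,\dd y)$. A \emph{Streett condition} is a list of pairs $(A_1,B_1),\dots,(A_k,B_k)$ of measurable sets. The event $\Fail$ consists of the trajectories that, for some $i$, visit $A_i$ infinitely often and $B_i$ finitely often. All other trajectories are \emph{accepting}. Membership in $\Fail$ does not depend on any finite prefix. Every $\omega$-regular specification takes this form in the product of the system with a deterministic Streett automaton~\cite[Sect.~3]{AGR24}.

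As in~\cite{AGR24}, soundness rests on the following theorem.

\begin{theorem}[Robbins and Siegmund~\cite{RS71}]\label{thm:rs}
Let $\{Y_t\},\{L_t\},\{H_t\}$ be nonnegative real-valued processes adapted to $\{\mathcal F_t\}$, with $E[Y_{t+1}\mid\mathcal F_t]\le Y_t-L_t+H_t$ almost surely. Then, almost surely on the event $\sum_tH_t<\infty$, the sequence $Y_t$ has a finite limit and $\sum_tL_t<\infty$.
\end{theorem}

Since $Y_t$ converges, the decrease only needs to be bounded below on bounded sets of values. We call a nonincreasing function $\epsilon\colon[0,\infty)\to(0,\infty)$ a \emph{rate}, and put $\epsilon(\infty)=0$. A \emph{supporting invariant} is a set $I\in\Sigma$ with $\mu(I)=1$ and $T(s,I)=1$ for all $s\in I$. The use of rates is known to be sound~\cite{KO21,TQZ26}. We show that nothing more is needed for completeness.

\begin{theorem}[Almost-Sure Acceptance]\label{thm:as}
We have $\Pr_\mu(\Fail)=0$ if and only if there are a supporting invariant $I$, a rate $\epsilon$ and measurable functions $V_1,\dots,V_k\colon I\to[0,\infty)$ such that, on $I$ and for every $i$,
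\begin{equation}\label{eq:as}
 \Post V_i\le V_i-\epsilon(V_i)\,\one_{A_i\setminus B_i}+\one_{B_i}.
\end{equation}
\end{theorem}

\begin{example}
The symmetric random walk on $\Int$ satisfies $\mathsf{GF}(x=0)$, which is the pair $(\Int,\{0\})$. No function satisfies~\eqref{eq:agr}, because the expected time to reach $0$ from $1$ is infinite. The function $V(x)=\sqrt{|x|}$ has $\Post V(0)=1$ and $V(x)-\Post V(x)\ge |x|^{-3/2}/8$ for $x\ne0$. It therefore satisfies~\eqref{eq:as} with $\epsilon(r)=1/(8\max\{1,r\}^3)$. \qed
\end{example}

\begin{remark}
No single rate works for all chains. Fix $\epsilon$, and consider a chain that jumps from its initial state to $n\ge1$ with probability $p_n>0$ and then counts down to the absorbing state $0$. Take $A=\{1,2,\dots\}$ and $B=\emptyset$. Inequality~\eqref{eq:as} gives $V(n)\ge n\,\epsilon(V(n))$, so $V(n)\ge r_n:=\inf\{r: r\ge n\,\epsilon(r)\}$. Since $r_n\to\infty$, we can arrange $\sum_np_nr_n=\infty$, and then~\eqref{eq:as} fails at the initial state. \qed
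\end{remark}

For quantitative properties we add a supermartingale $W$ that bounds the probability of failure, following~\cite{AGR25}. Approximation errors arise when $W$ is cut off at a fixed threshold. We avoid them by letting the required decrease fade as $W$ approaches one. Below, $W/(1-W)=\infty$ when $W=1$.

\begin{theorem}[Exact Quantitative Acceptance]\label{thm:quant}
Let $p\in[0,1]$. We have $\Pr_\mu(\Fail)\le1-p$ if and only if there are a supporting invariant $I$, a rate $\epsilon$ and measurable functions $W\colon I\to[0,1]$ and $V_1,\dots,V_k\colon I\to[0,\infty)$ such that $\int W\,\dd\mu\le1-p$ and, on $I$ and for every $i$,
\begin{equation}\label{eq:quant}
 \Post W\le W,\qquad
 \Post V_i\le V_i-\epsilon\Big(V_i+\frac{W}{1-W}\Big)\one_{A_i\setminus B_i}+\one_{B_i}.
\end{equation}
\end{theorem}

\section{Stochastic Omega-Regular Verification and Control}\label{sec:games}

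A \emph{system} consists of nonempty standard Borel spaces $S$ of states, $U$ of control actions and $D$ of adversarial actions, an initial state $s_0$, and a Borel transition kernel $T(s,u,d;\cdot)$. It comes with $k$ Streett pairs of Borel sets. At time $t$ the controller chooses $u_t$, the adversary sees it and chooses $d_t$, and $X_{t+1}$ is drawn from $T(X_t,u_t,d_t;\cdot)$. State-dependent action sets can be modelled by sending illegal actions to suitable sinks. The control models of~\cite{AGR24} have a singleton $D$, and verification of a Markov decision process is the case of a singleton $U$.

Policies and adversaries may randomise and may use the whole history. Adversaries are Borel measurable. Policies are universally measurable, and we say explicitly when they are Borel. We define
\[
 \risk(\sigma)=\sup_{\tau}\Pr\nolimits^{\sigma,\tau}_{s_0}(\Fail),\qquad
 \risk^*=\inf\{\risk(\sigma):\sigma\text{ is a Borel policy}\},
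\]
where $\tau$ ranges over adversaries.

\subsection{Control without an Adversary}

A policy that uses the time $t$ and a finite memory $\mathcal M$ turns the system into a time-homogeneous chain on $S\times\Nat\times\mathcal M$, its \emph{closed loop}. Such policies lose nothing.

\begin{theorem}[Complete Control]\label{thm:control}
Let $D$ be a singleton and $p\in[0,1]$. Some policy has risk at most $1-p$ if and only if there is a deterministic Borel policy, using the time and $2\cdot4^k$ memory states, whose closed loop has a certificate for $p$ as in Theorem~\ref{thm:quant}.
\end{theorem}

Neither the time alone nor a finite memory alone is enough, already for B\"uchi conditions on countable spaces~\cite{KMST19}.

\subsection{Counter Supermartingales}

Fix a countable ordinal $\lambda$. The countable set of \emph{counter values} is
\[
 \Gamma_\lambda=\{\alpha:\alpha\le\lambda\}^k\cup\{\bot\},\qquad\text{with }\top=(\lambda,\dots,\lambda).
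\]
The value $\bot$ means that the proof attempt has been abandoned. The set $\Next(s,c)$ of allowed updates always contains $\bot$. If $c\ne\bot$, it also contains every tuple $c'$ such that, for all $i$,
\begin{equation}\label{eq:next}
 s\in A_i\setminus B_i\ \Longrightarrow\ c'_i<c_i,\qquad\quad
 s\notin A_i\cup B_i\ \Longrightarrow\ c'_i\le c_i .
\end{equation}
A trajectory along which the counters can be updated forever without reaching $\bot$ is accepting. Indeed, after the last visit to $B_i$ the $i$th counter never grows, and it drops at each visit to $A_i$.

\begin{definition}[Counter Supermartingale]\label{def:csm}
A \emph{counter supermartingale of height $\lambda$} consists of a function $V\colon S\times\Gamma_\lambda\to[0,1]$ with $V(\cdot,\bot)=1$ and of maps $(\pi_n,\rho_n)\colon S\times\Gamma_\lambda\to U\times\Gamma_\lambda$ for $n\in\Nat$, all universally measurable. For all $s,c,d,n$ we require $\rho_n(s,c)\in\Next(s,c)$ and
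\begin{equation}\label{eq:csm}
 \int V\big(y,\rho_n(s,c)\big)\,T\big(s,\pi_n(s,c),d;\dd y\big)\le V(s,c)+2^{-n}.
\end{equation}
It is \emph{almost-sure} if there is a universally measurable set $I\ni s_0$ such that $V(s,\top)=0$ and $T(s,\pi_n(s,c),d;I)=1$ for all $s\in I$ and all $c,d,n$.
\end{definition}

In other words, $V$ satisfies the single inequality
\begin{equation}\label{eq:bellman}
 \inf_{u\in U,\ c'\in\Next(s,c)}\ \sup_{d\in D}\ \int V(y,c')\,T(s,u,d;\dd y)\le V(s,c),
\end{equation}
and the maps $\pi_n,\rho_n$ witness the infimum. This is the usual barrier condition for avoiding $\bot$, with the counter update treated as an extra control input. A \emph{counter policy} is a deterministic policy whose only memory is the time and a value in $\Gamma_\lambda$.

\begin{theorem}[Soundness]\label{thm:sound}
Given a counter supermartingale $V$ and $\delta>0$, some counter policy has risk at most $V(s_0,\top)+\delta$. If $V$ is almost-sure, some counter policy has risk $0$.
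\end{theorem}

Our main result is the converse.

\begin{theorem}[Completeness]\label{thm:complete}
For every system and every Streett condition:
\begin{enumerate}
\item[(a)] there is a counter supermartingale with $V(s_0,\top)\le\risk^*$;
\item[(b)] if some Borel policy has risk $0$, there is an almost-sure counter supermartingale.
\end{enumerate}
If $U$ is a singleton, $V$ can be chosen Borel. If $D$ is a singleton, the height can be chosen to be $\omega$.
\end{theorem}

In particular, counter policies approach the guarantee of every history-dependent randomised Borel policy, and match it when that guarantee is almost sure. The two theorems differ only in the measurability of the policy. This difference disappears in the following cases.

\begin{corollary}\label{cor:exact}
Suppose that $U$ is a singleton or that $D$ is countable. Then $\risk^*$ is the minimum of $V(s_0,\top)$ over all counter supermartingales. Moreover, a Borel policy of risk $0$ exists if and only if an almost-sure counter supermartingale exists.
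\end{corollary}

\begin{example}\label{ex:alarm}
In Fig.~\ref{fig:alarm}, let $A$ be the set of alarm states and let $B=\emptyset$. Take $\lambda=\omega$, put $V(\cdot,\omega)=0$, and for $n\in\Nat$ put $V(s_0,n)=1$, $V(\dagger,n)=0$ and
\[
 V(x,n)=\min\{1,2^{x-n-1}\},\qquad V(a_x,n)=\min\{1,2^{x-n}\}.
\]
Outside $A$ we leave the counter unchanged. Moves satisfy~\eqref{eq:bellman} because $2^{-|x-y|}V(y,n)\le V(x,n)$, and firing does because $V(a_{x-1},n)=V(x,n)$. At an alarm state we have $V(a_x,0)=1$, $V(a_x,n+1)=V(x,n)$ and $V(a_x,\omega)=0=\inf_nV(x,n)$. Hence $V$ is a counter supermartingale with $V(s_0,\top)=0$, and the alarms stop almost surely against every adversary. \qed
\end{example}

\section{Limits of Supermartingale Certificates}\label{sec:limits}

One would like a rule as simple as Theorem~\ref{thm:as} in the presence of an adversary. We show that this is impossible. The first obstruction needs no probability, and adapts classical arguments on unbounded nondeterminism and fairness~\cite{AP86,Harel86}.

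\begin{proposition}[Ordinals Are Needed]\label{prop:ord}
There is a family of systems, indexed by the trees on $\Nat$, with a common countable state space, deterministic transitions, one control action, two adversarial actions and one Streett pair, such that the following hold.
\begin{enumerate}
\item[(a)] For every countable $\lambda$, some member has risk $0$ although every counter supermartingale of height $\lambda$ has $V(s_0,\top)=1$.
\item[(b)] No rule is sound and complete for risk $0$ on this family if its certificates are sequences of real-valued functions of the state and their validity is a Borel condition on the tree and the certificate.
\end{enumerate}
\end{proposition}

The next natural attempt keeps the ordinals but makes them a function of the state. Given a map $R$ from states to ordinals, call a transition $s\to s'$ with $s\notin B$ a \emph{violation} if $R(s')>R(s)$, or if $s\in A$ and $R(s')=R(s)$. A run with finitely many violations satisfies $(A,B)$, and one could ask a scalar supermartingale to show that violations eventually stop. This rule is incomplete as well.

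\begin{proposition}[Counters Are Needed]\label{prop:rank}
For the system of Fig.~\ref{fig:alarm}, there are no map $R$, rate $\epsilon$ and function $V\colon S\to[0,\infty)$ such that, for all $s$ and $d$,
\[
 \int V(y)\,T(s,d;\dd y)\le V(s)-\epsilon(V(s))\cdot T\big(s,d;\{y: s\to y\text{ is a violation}\}\big).
\]
\end{proposition}

A constant $R$ shows that the rule of Theorem~\ref{thm:as} fails on this system. Supporting invariants do not help, since every state is reached with positive probability under some adversary.

Finally, the difference between Theorems~\ref{thm:sound} and~\ref{thm:complete} cannot be removed by changing the class of policies in either one.

\begin{proposition}[Measurability]\label{prop:meas}
\begin{enumerate}
\item[(a)] Some system has an almost-sure counter supermartingale but no Borel policy of risk $0$.
\item[(b)] Some system has a universally measurable policy of risk $0$, although every counter supermartingale has $V(s_0,\top)=1$.
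\end{enumerate}
\end{proposition}

\section{Related Work}\label{sec:related}

Streett supermartingales~\cite{AGR24} were extended to quantitative properties in~\cite{AGR25}, and a related certificate based on limit-deterministic automata appears in~\cite{HMSZ25}. We take from~\cite{AGR25} the use of L\'evy's zero--one law to pass from almost-sure to quantitative statements. Kura and Unno~\cite{KU26} drop the bound $M$ from~\eqref{eq:agr} and show that the resulting rule captures exactly the chains in which the number of visits to $A$ before $B$ has finite mean. Their complete certificate assigns to each state a distribution that dominates this number. For a chain and one pair, our counters of height $\omega$ essentially describe the tail of that distribution.

Abate, Giacobbe, Ichtchenko and Roy~\cite{AGIR26} reduce Streett acceptance to safety and termination obligations. On countable chains this gives scalar rules that are complete for probability one and approximately complete otherwise. Bahari Kordabad et al.~\cite{KMMS26} combine that reduction with the reachability rule of Labbadi et al.~\cite{LMSS26} and obtain almost-sure completeness on standard Borel spaces. Thus the existence of a complete almost-sure rule for chains is known. Theorem~\ref{thm:as} adds that a single function per pair suffices, on any measurable space and with the bound on $B$ retained. Theorem~\ref{thm:quant} removes the approximation, and Section~\ref{sec:games} goes beyond chains.

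Progress conditions that weaken as the certificate grows were used for termination by McIver et al.~\cite{MMKK18}. Our rates are the antitone ranking condition of Kenyon-Roberts and Ong~\cite{KO21}, which Takisaka, Qing and Zhang~\cite{TQZ26} proved sound for Streett conditions. Majumdar and Sathiyanarayana~\cite{MS25} give a complete termination rule for countable programs with bounded nondeterminism. The proof of Theorem~\ref{thm:quant} shares with theirs the device of summing a sequence of small bounded supermartingales.

Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST20} show that a clock and one bit suffice for parity objectives in countable Markov decision processes. Theorem~\ref{thm:control} treats Borel spaces and Streett conditions, with more memory. Its proof combines a division of time into blocks, in the spirit of theirs, with the classical construction of Derman and Strauch~\cite{DS66}. Against an adversary with infinitely many actions, a clock and finite memory no longer suffice~\cite{KMST22}.

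Ordinal progress measures are classical for nonprobabilistic programs~\cite{Vardi91}, and have a general lattice-theoretic form for nested fixed points~\cite{HSC16}. Nested fixed points also give the values of finite stochastic $\omega$-regular games~\cite{dAM04}. On Borel spaces, the closest results come from gambling theory, where limsup payoffs, and hence B\"uchi objectives, are evaluated by transfinite iteration~\cite{DMPS89,MPS91,MaSu93}. The sequence $Q_\alpha$ in Lemma~\ref{lem:pair} is an adaptation of that iteration. Boundedness and separation arguments are likewise standard tools in that literature and in the work of Dellacherie~\cite{Del81}. Our addition is to turn the iteration into a Borel certificate of countable height, and to combine such certificates into one barrier function that handles all pairs, the exact probability and both players.

\section{Conclusion}

We have shown that Streett supermartingales become complete for Markov chains once their decrease may depend on their value, and that they then capture exact probabilities and control. With an adversary, no such scalar rule is complete, but one barrier function over the state and ordinal counters is.

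One limitation remains when both players are present and the optimal risk lies strictly between $0$ and $1$. The certificate then reaches the optimal bound, but the counter policies extracted from it are only guaranteed to come within an arbitrary $\delta>0$ of that bound, even if an optimal policy exists. We leave open how much memory exact optimality requires in this case. Template-based synthesis of counter supermartingales is a natural next step.

\appendix
\section{Detailed Proofs}\label{app}

\subsection{Proof of Theorems~\ref{thm:as} and~\ref{thm:quant}}

\begin{lemma}\label{lem:small}
Let $A,B\in\Sigma$ be disjoint, and suppose that $(A,B)$ holds $\Pr_\mu$-almost surely. For every $\eta>0$ there are $\delta>0$ and a measurable $f\colon S\to[0,1]$ with
\[
 \int f\,\dd\mu\le\eta,\qquad \Post f\le f-\delta\,(1-f)\,\one_A+\eta\,\one_B\quad\text{on }S.
\]
\end{lemma}

\begin{proof}
Let $N_0=0$. For $j\ge1$, let $N_j$ count the visits to $A$ before the $j$th visit to $B$, or all visits to $A$ if there is no such visit. Time $0$ counts as a visit. Fix an integer $K\ge1/\eta$. By hypothesis $N_K$ is almost surely finite, so $E_\mu[\min\{1,N_K/n\}]\le\eta$ for some integer $n\ge1$. Put
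\[
 g_j(s)=E_s[\min\{1,N_j/n\}],\qquad f=\frac1K\sum_{j=1}^Kg_j,\qquad\delta=\frac1n .
\]
Since $N_j\le N_K$ for $j\le K$, we have $\int f\,\dd\mu\le\eta$. Let $\theta$ be the time shift and $j\ge1$.
\begin{itemize}
\item If $X_0\notin A\cup B$, then $N_j=N_j\circ\theta$. So $\Post f=f$ outside $A\cup B$.
\item If $X_0\in B$, then $N_j=N_{j-1}\circ\theta$. So on $B$ we have $g_j=\Post g_{j-1}$, and $\Post f-f=(\Post g_K)/K\le\eta$.
\item If $X_0\in A$, then $N_j=1+N_j\circ\theta$. So for $s\in A$ we have $g_j(s)-\Post g_j(s)=\delta\Pr_s(N_j\le n)\ge\delta(1-g_j(s))$, and we average over $j$. \qed
\end{itemize}
\end{proof}

\paragraph{Soundness in Theorem~\ref{thm:quant}.}
The chain stays in $I$ almost surely, and the bounded supermartingale $W(X_t)$ converges to some $W_\infty$. Consider the event that pair $i$ fails. On it $B_i$ is visited finitely often. By Theorem~\ref{thm:rs}, almost surely on this event, $V_i(X_t)$ converges and the decreases required by~\eqref{eq:quant} have a finite sum. If also $W_\infty<1$, the argument of $\epsilon$ is eventually bounded. The infinitely many visits to $A_i\setminus B_i$ then make the sum infinite, a contradiction. Hence $W_\infty=1$ almost surely on $\Fail$, and $\Pr_\mu(\Fail)\le E_\mu[W_\infty]\le\int W\,\dd\mu\le1-p$.

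\paragraph{Completeness in Theorem~\ref{thm:quant}.}
Let $W(s)=\Pr_s(\Fail)$ and $O=W/(1-W)$. Then $\Post W=W$ and $\int W\,\dd\mu\le1-p$. By L\'evy's zero--one law, $W(X_t)\to\one_{\Fail}$ almost surely. For $m\ge1$ put
\[
 A_{i,m}=(A_i\setminus B_i)\cap\{O\le m\}.
\]
The pair $(A_{i,m},B_i)$ holds on accepting trajectories. It also holds almost surely on $\Fail$, where $O(X_t)\to\infty$. Lemma~\ref{lem:small} with $\eta=2^{-m}$ gives functions $f_{i,m}$ and constants $\delta_m$. By lowering the constants, we may assume that they do not depend on $i$ and are nonincreasing in $m$. Put $V_i=\sum_{m\ge1}f_{i,m}$. Then $\int V_i\,\dd\mu\le1$ and
\begin{equation}\label{eq:sum}
 \Post V_i+\sum_{m\ge1}\delta_m(1-f_{i,m})\one_{A_{i,m}}\le V_i+\one_{B_i}.
\end{equation}
Consequently $I=\bigcap_i\{V_i<\infty\}$ is a supporting invariant.

Let $s\in I\cap(A_i\setminus B_i)$ with $O(s)<\infty$. Put $a=\lfloor O(s)\rfloor+1$ and $b=a+\lceil V_i(s)\rceil$. Then $s\in A_{i,m}$ for all $m\ge a$, and
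\[
 \sum_{m=a}^b(1-f_{i,m}(s))\ge b-a+1-V_i(s)\ge1 .
\]
So the sum in~\eqref{eq:sum} is at least $\delta_b$ at $s$. Since $b\le\lfloor V_i(s)+O(s)\rfloor+2$, inequality~\eqref{eq:quant} holds at $s$ with $\epsilon(r)=\delta_{\lfloor r\rfloor+2}$. At all other states of $I$ it requires no decrease and follows directly from~\eqref{eq:sum}.

\paragraph{Theorem~\ref{thm:as}.}
For soundness take $W=0$ in Theorem~\ref{thm:quant}. For completeness take a certificate for $p=1$. Since $\int W\,\dd\mu=0$ and $\Post W\le W$, the set $I\cap\{W=0\}$ is a supporting invariant, and on it~\eqref{eq:quant} gives~\eqref{eq:as}. \qed

\subsection{Proof of Theorem~\ref{thm:control}}

The ``if'' direction is Theorem~\ref{thm:quant}. Conversely, let $\sigma$ have risk $r\le1-p$. Call the $2k$ sets $A_i,B_i$ \emph{regions}. Choose $0=t_0<t_1<\cdots$ recursively so that, for $j\ge1$, each of the following events has probability at most $2^{-j}$ under $\sigma$:
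\begin{itemize}
\item some region that is visited finitely often is visited at a time $t\ge t_j$;
\item some region that is visited infinitely often is not visited during $[t_{j-1},t_j)$.
\end{itemize}
Let $F_j$ be the event that, for some $i$, the block $[t_j,t_{j+1})$ contains a visit to $A_i$ and none to $B_i$. Then $\Pr^\sigma(F_j\mathbin{\triangle}\Fail)\le2^{1-j}$ for $j\ge1$, and hence
\begin{equation}\label{eq:blocks}
 \sum_{j\ge1}\Pr\nolimits^\sigma(F_{j-1}\mathbin{\triangle}F_j)<\infty,\qquad \Pr\nolimits^\sigma(F_j)\to r .
\end{equation}

For $t\in[t_j,t_{j+1})$, let the memory $m_t$ record which regions were visited during $[t_j,t]$ and whether $F_{j-1}$ occurred, where $F_{-1}=\emptyset$. It has $2\cdot4^k$ values, and $m_{t+1}$ is a Borel function of $(t,m_t,X_{t+1})$. At time $t_{j+1}-1$ it determines both $F_{j-1}$ and $F_j$.

Let $\pi_t(\cdot\mid s,m)$ be a Borel version of the conditional law of $u_t$ given $(X_t,m_t)$ under $\sigma$. By induction on $t$, the triple $(X_t,m_t,u_t)$ has the same law under the policy $\pi$ as under $\sigma$. So~\eqref{eq:blocks} holds for $\pi$. By the Borel--Cantelli lemma, $\one_{F_j}$ is almost surely eventually constant under $\pi$, and its limit is $1$ with probability $r$. A trajectory in $\Fail$ belongs to infinitely many $F_j$. Therefore $\risk(\pi)\le r$.

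Finally, write $\pi_t(\cdot\mid s,m)$ as the law of $g_t(s,m,\xi_t)$, where $g_t$ is Borel and the $\xi_t$ are independent and uniform on $[0,1]$. By Fubini's theorem, $\risk(\pi)$ is the average over $(\xi_t)_t$ of the risks of the resulting deterministic policies. One of them has risk at most $r$, and we apply Theorem~\ref{thm:quant} to its closed loop. \qed

\subsection{Proof of Theorem~\ref{thm:sound}}

Choose $n$ with $2^{1-n}\le\delta$. Start with $c_0=\top$. At time $t$ play $\pi_{n+t}(X_t,c_t)$ and set $c_{t+1}=\rho_{n+t}(X_t,c_t)$. By~\eqref{eq:csm}, the process $V(X_t,c_t)+2^{1-n-t}$ is a nonnegative supermartingale against every adversary. The value $\bot$ is absorbing and $V(\cdot,\bot)=1$. So $\bot$ is reached with probability at most $V(s_0,\top)+\delta$, and all other runs are accepting.

In the almost-sure case, start with $c_0=\top$, play $\pi_t(X_t,c_t)$ and compute $\tilde c_{t+1}=\rho_t(X_t,c_t)$. If $\tilde c_{t+1}=\bot$, \emph{restart} by setting $c_{t+1}=\top$. Otherwise set $c_{t+1}=\tilde c_{t+1}$. The state stays in $I$ almost surely, and $V(\cdot,\top)=0$ on $I$. Thus
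\[
 E[V(X_{t+1},c_{t+1})]+\Pr(\tilde c_{t+1}=\bot)=E[V(X_{t+1},\tilde c_{t+1})]\le E[V(X_t,c_t)]+2^{-t}.
\]
Summing over $t$ bounds the expected number of restarts by $2$. After the last restart the counters obey~\eqref{eq:next} forever, so the run is almost surely accepting. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}

We first treat systems with no controller, beginning with a single pair that holds almost surely. We then pass to the general case through the space of histories.

\subsubsection{Measurability.}
All spaces here are standard Borel, and real-valued functions take values in $[0,1]$. A function $f$ is \emph{upper semianalytic} (u.s.a.) if every set $\{f>r\}$ is analytic. We use three standard facts.
\begin{enumerate}
\item[(F1)] U.s.a.\ functions are universally measurable. They are closed under countable suprema and infima, Borel substitution, multiplication by Borel indicators, integration against Borel kernels, and suprema over the sections of an analytic set. In the last case, for each $\eta>0$, a universally measurable selector attains the supremum within $\eta$ on every nonempty section. Universally measurable maps are closed under composition~\cite[Lemma~7.30, Props.~7.44, 7.47, 7.48, 7.50]{BS78}.
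\item[(F2)] A well-founded analytic relation has countable rank~\cite[Thm.~31.1]{Kechris}.
\item[(F3)] Let $\mathcal P$ be a property of subsets of $Y$ such that $\{p:\mathcal P(H_p)\}$ is coanalytic for every space $\Lambda$ and every analytic $H\subseteq\Lambda\times Y$, where $H_p$ is the section at $p$. Then every analytic set with property $\mathcal P$ has a Borel superset with property $\mathcal P$. This is the first reflection theorem~\cite[Thm.~35.10]{Kechris}, applied to complements.
\end{enumerate}

Call an operator $\Phi$, taking u.s.a.\ functions on $Y$ to functions on $Z$, \emph{uniform} if $(p,z)\mapsto\Phi(F(p,\cdot))(z)$ is u.s.a.\ for every u.s.a.\ function $F$ on a product $\Lambda\times Y$.

\begin{lemma}\label{lem:reflect}
Let $\Phi$ be uniform, $f$ u.s.a.\ and $\varphi$ Borel, with $\Phi f\le\varphi$. Then $\Phi b\le\varphi$ for some Borel $b\ge f$.
\end{lemma}

\begin{proof}
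For $H\subseteq Y\times(\mathbb Q\cap[0,1])$ put $f_H(y)=\sup\{r:(y,r)\in H\}$, with $\sup\emptyset=0$. Let $\mathcal P(H)$ say that $H$ is analytic and $\Phi f_H\le\varphi$. For an analytic family $(H_p)_p$, the function $(p,y)\mapsto f_{H_p}(y)$ is u.s.a. By uniformity, the set of $p$ with $\Phi f_{H_p}(z)>\varphi(z)$ for some $z$ is analytic. So (F3) applies to $H=\{(y,r):r<f(y)\}$, for which $f_H=f$. Take $b=f_{H'}$ for the resulting Borel superset $H'$. \qed
\end{proof}

Now fix a system with no controller, with state space $Z$, kernel $P(z,d;\cdot)$ and trajectory $\{Z_t\}$. For Borel $C\subseteq Z$ define
\[
 Gf(z)=\sup_{d\in D}\int f(y)\,P(z,d;\dd y),\quad \Psi_Cf=\max\{f,\one_C\,Gf\},\quad R_Cf=\sup_n\Psi_C^nf .
\]
These operators are monotone, and uniform by (F1). The operator $G$ commutes with increasing limits. Hence $R_Cf\ge f$, with equality outside $C$, and $GR_Cf\le R_Cf$ on $C$. If $Gf\le f$ on $C$, then $R_Cf=f$. In particular $R_C$ is idempotent.

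\begin{lemma}\label{lem:sandwich}
Let $f\le\varphi$, where $f$ is u.s.a., $\varphi$ is Borel, and $Gf\le f$ on $C$. Then there is a Borel $b$ with $f\le b\le\varphi$ and $Gb\le b$ on $C$.
\end{lemma}

\begin{proof}
As $R_Cf=f\le\varphi$, Lemma~\ref{lem:reflect} gives a Borel $b_0\ge f$ with $R_Cb_0\le\varphi$. Given $b_n$, idempotence and Lemma~\ref{lem:reflect} give a Borel $b_{n+1}\ge R_Cb_n$ with $R_Cb_{n+1}\le\varphi$. The sequence is increasing, and $Gb_n\le b_{n+1}$ on $C$. Take $b=\sup_nb_n$. \qed
\end{proof}

\subsubsection{One pair.}
From here on, an infimum over the empty set equals $1$.

\begin{lemma}\label{lem:pair}
Let $A,B\subseteq Z$ be disjoint Borel sets and $C=Z\setminus(A\cup B)$. Suppose that $(A,B)$ holds almost surely from every state against every adversary. For every large enough countable $\lambda$ there are Borel functions $(q_\alpha)_{\alpha\le\lambda}$ with $q_\lambda=0$ and, for all $\alpha\le\lambda$,
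\begin{equation}\label{eq:q}
 Gq_\alpha\le q_\alpha\ \text{ on }C,\qquad\quad \inf_{\beta<\alpha}Gq_\beta\le q_\alpha\ \text{ on }A .
\end{equation}
If $D$ is a singleton, one can take $\lambda=\omega$.
\end{lemma}

\begin{proof}
If $D$ is a singleton, let $q_n(z)$ be the probability from $z$ of more than $n$ visits to $A$ before any visit to $B$, and let $q_\omega=0$. Then $q_n=Gq_n$ on $C$. On $A$ we have $q_0=1$ and $q_{n+1}=Gq_n$. Finally $Gq_n\to0$ by bounded convergence. This gives~\eqref{eq:q}.

In general, define for countable $\alpha$
\[
 Q_\alpha=R_C\Big(\one_A\inf_{\beta<\alpha}GQ_\beta\Big).
\]
These functions are u.s.a.\ and satisfy~\eqref{eq:q}. We show that they eventually vanish, and then replace them by Borel functions.

\smallskip\noindent\emph{Step 1: a well-founded relation on measures.}
Fix $\delta\in(0,1)$, and consider the standard Borel space of measures on $Z$ with total mass in $(\delta,1]$. For a measure $\chi$ on $Z\times D$ and a Borel set $H\subseteq Z$, write
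\[
 P_H\chi=\int\one_H(z)\,P(z,d;\cdot)\,\dd\chi(z,d).
\]
Put $\nu'\prec\nu$ if, for some $n$, there are subprobability measures $\chi_0,\dots,\chi_n$ on $Z\times D$ such that:
\begin{itemize}
\item the $Z$-marginal of $\chi_0$ is $\nu$;
\item the $Z$-marginal of $\chi_{j+1}$ is $P_C\chi_j$, for $j<n$;
\item $\nu'=\sum_{j\le n}P_A\chi_j$.
\end{itemize}
These conditions are Borel in $(\nu,\nu',\chi_0,\dots,\chi_n)$, so $\prec$ is analytic.

Suppose that $\nu_0\succ\nu_1\succ\cdots$, where $\chi^m_0,\dots,\chi^m_{n_m}$ witness $\nu_m\succ\nu_{m+1}$. Disintegrate $\chi^m_j$ into its marginal $\nu^m_j$ and a Borel kernel $\kappa^m_j$ from $Z$ to $D$. Divide a run into rounds: round $0$ starts at time $0$, and round $m\ge1$ starts one step after the $m$th visit to $A$. Let the adversary use $\kappa^m_j$ at step $j$ of round $m$ if $j\le n_m$, and a fixed action otherwise. Start the system from the measure $\nu_0$.

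We claim that $\nu^m_j(H)$ is at most the mass of the runs that reach step $j$ of round $m$ with no earlier visit to $B$, and are then in $H$. This holds for $m=j=0$. It passes from $j$ to $j+1$ by the second condition above. It passes to the start of round $m+1$ by the third, since a round ends at no more than one step. As $\nu_m(Z)>\delta$, the runs with $m$ visits to $A$ before any visit to $B$ have mass above $\delta$, for every $m$. So the runs that visit $A$ infinitely often and never visit $B$ have mass at least $\delta$. This contradicts the hypothesis.

Thus $\prec$ is well-founded. By (F2), its rank function $\rk_\delta(\nu)=\sup\{\rk_\delta(\nu')+1:\nu'\prec\nu\}$ is bounded by a countable ordinal.

\smallskip\noindent\emph{Step 2: $Q_\lambda=0$ for large $\lambda$.}
We prove by induction on $\alpha$ that, for subprobability measures $\nu$,
\begin{equation}\label{eq:rank}
 \int Q_\alpha\,\dd\nu>\delta\quad\Longrightarrow\quad\rk_\delta(\nu)\ge\alpha .
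\end{equation}
Assume the premise and let $\beta<\alpha$. Put $f_{-1}=0$ and $f_n=\one_A\,GQ_\beta+\one_C\,Gf_{n-1}$. Then $f_n=\Psi_C^n(\one_A\,GQ_\beta)$, so $Q_\alpha\le\sup_nf_n$. Choose $n$ and $\eta>0$ with $\int f_n\,\dd\nu>\delta+(n+1)\eta$.

For $j\le n$, (F1) gives a universally measurable map $e_j\colon Z\to D$ that attains, within $\eta$, the supremum in $GQ_\beta$ on $A$ and the supremum in $Gf_{n-j-1}$ on $C$. Let $\zeta_0=\nu$, let $\chi_j$ be the image of $\zeta_j$ under $z\mapsto(z,e_j(z))$, and let $\zeta_{j+1}=P_C\chi_j$. Then
\[
 \int f_{n-j}\,\dd\zeta_j\le\int Q_\beta\,\dd(P_A\chi_j)+\int f_{n-j-1}\,\dd\zeta_{j+1}+\eta .
\]
Summing over $j$ shows that $\nu'=\sum_{j\le n}P_A\chi_j$ satisfies $\int Q_\beta\,\dd\nu'>\delta$. Its mass is therefore above $\delta$, and it is at most that of $\nu$. So $\nu'\prec\nu$, and $\rk_\delta(\nu')\ge\beta$ by induction. Hence $\rk_\delta(\nu)>\beta$ for all $\beta<\alpha$, which proves~\eqref{eq:rank}.

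Let $\lambda$ be any countable ordinal above all values of $\rk_{1/m}$, for all $m\ge2$. Applying~\eqref{eq:rank} to point masses gives $Q_\lambda=0$.

\smallskip\noindent\emph{Step 3: Borel functions.}
Let $\mathcal Q$ be the set of Borel families $(q_\alpha)_{\alpha\le\lambda}$ that satisfy~\eqref{eq:q}. It contains the constant family $1$, and it is closed under countable pointwise infima because $G$ is monotone. We prove the following by induction on $\alpha\le\lambda$:
\begin{center}
for every Borel $\varphi\ge Q_\alpha$, some $q\in\mathcal Q$ has $q_\alpha\le\varphi$.
\end{center}
The case $\alpha=\lambda$ and $\varphi=0$ then proves the lemma.

Lemma~\ref{lem:sandwich} gives a Borel $b$ with $Q_\alpha\le b\le\varphi$ and $Gb\le b$ on $C$. We first find $q'\in\mathcal Q$ with
\begin{equation}\label{eq:qprime}
 \inf_{\beta<\alpha}Gq'_\beta\le b\quad\text{on }A .
\end{equation}
If $\alpha=0$, then $b=1$ on $A$, and $q'=1$ will do. Otherwise, regard a family $(F_\beta)_{\beta<\alpha}$ as one function on $Z\times\{\beta:\beta<\alpha\}$. The operator $(F_\beta)_\beta\mapsto\one_A\inf_{\beta<\alpha}GF_\beta$ is uniform, and its value at $(Q_\beta)_\beta$ is at most $b$. By Lemma~\ref{lem:reflect} there are Borel $\varphi_\beta\ge Q_\beta$ with $\inf_{\beta<\alpha}G\varphi_\beta\le b$ on $A$. By induction there are $q^{(\beta)}\in\mathcal Q$ with $q^{(\beta)}_\beta\le\varphi_\beta$. Their infimum $q'$ satisfies~\eqref{eq:qprime}.

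Put $q_\alpha=\min\{q'_\alpha,b\}$, and $q_\beta=q'_\beta$ for $\beta\ne\alpha$. At level $\alpha$, the inequalities~\eqref{eq:q} follow from those for $q'$, from $Gb\le b$ on $C$, and from~\eqref{eq:qprime}. At the other levels, their left-hand sides have not increased. So $q\in\mathcal Q$ and $q_\alpha\le\varphi$. \qed
\end{proof}

\subsubsection{All pairs and the exact probability.}
Let $Z$ carry $k$ Borel Streett pairs, and let $h(z)=\sup_\tau\Pr^\tau_z(\Fail)$.

\begin{lemma}\label{lem:verif}
For every Borel $\varphi\ge h$ there are a countable $\lambda$ and a Borel function $\hat V\colon Z\times\Gamma_\lambda\to[0,1]$ with $\hat V(\cdot,\bot)=1$ and
\begin{equation}\label{eq:hatV}
 \inf_{c'\in\Next(z,c)}G[\hat V(\cdot,c')](z)\le\hat V(z,c)\qquad\text{for all }z,c,
\end{equation}
such that $W=\hat V(\cdot,\top)$ satisfies $GW\le W\le\varphi$. If $D$ is a singleton, one can take $\lambda=\omega$.
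\end{lemma}

\begin{proof}
We first recall the standard argument that $h$ is u.s.a.\ and $Gh\le h$ (cf.~\cite{Strauch66}). By disintegration, a probability measure $\mathsf m$ on $(Z\times D)^\Nat$ is the law of a play from $z$ against some adversary exactly when two conditions hold: $Z_0=z$ almost surely, and each $P(Z_t,d_t;\cdot)$ is a conditional law of $Z_{t+1}$ given the past. Testing on countable generating algebras shows that these conditions define a Borel set of pairs $(z,\mathsf m)$. By (F1), $h$ is u.s.a., and for $\eta>0$ there is a universally measurable choice $y\mapsto\mathsf m_y$ of such laws with $\mathsf m_y(\Fail)\ge h(y)-\eta$. Start at $z$, play $d$, draw the next state $y$, and continue with $\mathsf m_y$. The resulting law meets the two conditions, so $h(z)\ge\int h(y)\,P(z,d;\dd y)-\eta$. Hence $Gh\le h$.

Lemma~\ref{lem:sandwich} with $C=Z$ now gives a Borel $W$ with $h\le W\le\varphi$ and $GW\le W$. For $m\ge1$ put
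\[
 r_m=\frac{m}{m+1},\qquad A_{i,m}=(A_i\setminus B_i)\cap\{W<r_m\}.
\]
From any state and against any adversary, $\Pr(\Fail\mid\mathcal F_t)\le h(Z_t)\le W(Z_t)$, because the continuation of an adversary is an adversary. By L\'evy's zero--one law, $W(Z_t)\to1$ almost surely on $\Fail$. Hence each pair $(A_{i,m},B_i)$ holds almost surely from every state against every adversary.

Apply Lemma~\ref{lem:pair} to these countably many pairs, with a common $\lambda$, to obtain families $q^{i,m}$. For $c\ne\bot$ define
\[
 V^m(z,c)=\min\Big\{1,\ \frac{W(z)}{r_m}+\sum_{i=1}^kq^{i,m}_{c_i}(z)\Big\},
\]
and put $V^m(\cdot,\bot)=1$.

We check~\eqref{eq:hatV} for $V^m$. If $V^m(z,c)=1$, take $c'=\bot$. Otherwise $W(z)<r_m$ and $q^{i,m}_{c_i}(z)<1$ for all $i$. Given $\eta>0$, choose $c'_i$ as follows.
\begin{itemize}
\item If $z\in B_i$, take $c'_i=\lambda$, and recall that $q^{i,m}_\lambda=0$.
\item If $z\notin A_i\cup B_i$, take $c'_i=c_i$.
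\item If $z\in A_i\setminus B_i$, then $z\in A_{i,m}$. By~\eqref{eq:q}, we have $c_i>0$ and can take $c'_i<c_i$ with $Gq^{i,m}_{c'_i}(z)\le q^{i,m}_{c_i}(z)+\eta$.
\end{itemize}
Then $c'\in\Next(z,c)$, and $Gq^{i,m}_{c'_i}(z)\le q^{i,m}_{c_i}(z)+\eta$ in all three cases. Since $G$ is sublinear and $GW\le W$, we get $G[V^m(\cdot,c')](z)\le V^m(z,c)+k\eta$.

By monotonicity of $G$, the Borel function $\hat V=\inf_mV^m$ also satisfies~\eqref{eq:hatV}. Finally, $\hat V(\cdot,\top)=\inf_m\min\{1,W/r_m\}=W$. \qed
\end{proof}

For such a function $\hat V$, fix an enumeration of $\Gamma_\lambda$ and let $\hat\rho_n(z,c)$ be the first $c'\in\Next(z,c)$ with
\begin{equation}\label{eq:hatrho}
 G[\hat V(\cdot,c')](z)\le\hat V(z,c)+2^{-n-1}.
\end{equation}
This map is universally measurable by (F1).

If $U$ is a singleton, apply Lemma~\ref{lem:verif} with $Z=S$, taking $\varphi(s_0)=\risk^*$ and $\varphi=1$ elsewhere. Then $\hat V$ and the maps $\hat\rho_n$ form a Borel-valued certificate for (a), in the sense that $\hat V$ is Borel. If $\risk^*=0$, the set $I=\{W=0\}$ makes it almost-sure, since $GW\le W$.

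\subsubsection{Removing the history.}
Now let $U$ be arbitrary. For (a), choose Borel policies $\sigma_0,\sigma_1,\dots$ with $\risk(\sigma_j)\to\risk^*$. For (b), let every $\sigma_j$ be the given policy of risk $0$.

We build a system with no controller. Its space $Z$ consists of the \emph{roots} $j\in\Nat$ and the \emph{positions}
\[
 z=(j,s_0,u_0,d_0,\dots,s_t,u_t),
\]
for which we write $s(z)=s_t$ and $u(z)=u_t$. From root $j$, the system moves to $(j,s_0,u_0)$ with $u_0$ drawn from $\sigma_j$. From a position $z$ under action $d$, it appends $d$, then a state drawn from $T(s(z),u(z),d;\cdot)$, then an action drawn from $\sigma_j$. This kernel $P$ is Borel because the policies are. A position belongs to $A_i$ or $B_i$ when $s(z)$ does, and the roots belong to neither. Then $h(j)=\risk(\sigma_j)$.

Apply Lemma~\ref{lem:verif} with $\varphi(j)=\risk(\sigma_j)$ on roots and $\varphi=1$ on positions. Since $GW(j)\le W(j)$, for each $j$ there is an action $u_0$ with
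\begin{equation}\label{eq:root}
 W(j,s_0,u_0)\le\risk(\sigma_j).
\end{equation}
Let $Z'$ be the set of all positions in case (a), and the set of positions with $W=0$ in case (b). In both cases $Z'$ is Borel, and $P(z,d;Z')=1$ for all $z\in Z'$ and $d\in D$. Define
\[
 I=\{s(z):z\in Z'\},\qquad V(s,c)=\inf\{\hat V(z,c):z\in Z',\ s(z)=s\}.
\]
The set $I$ is analytic, and $1-V$ is u.s.a.\ by (F1). By~\eqref{eq:root}, we have $s_0\in I$ and $V(s_0,\top)\le\risk^*$.

By (F1) again, there are universally measurable maps $z_n\colon I\times\Gamma_\lambda\to Z'$ such that $z_n(s,c)$ ends in state $s$ and $\hat V(z_n(s,c),c)\le V(s,c)+2^{-n-1}$. For $s\in I$ put
\[
 \pi_n(s,c)=u(z_n(s,c)),\qquad\rho_n(s,c)=\hat\rho_n(z_n(s,c),c).
\]
Outside $I$ we have $V=1$, and we use a fixed action and $\rho_n=\bot$.

Let $s\in I$, $z=z_n(s,c)$ and $c'=\rho_n(s,c)$. Then $c'\in\Next(z,c)=\Next(s,c)$. For each $d$, the measure $P(z,d;\cdot)$ is concentrated on $Z'$, and its image under $s(\cdot)$ is $T(s,\pi_n(s,c),d;\cdot)$. Moreover $V(s(z'),c')\le\hat V(z',c')$ for all $z'\in Z'$. With~\eqref{eq:hatrho}, this gives
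\[
 \int V(y,c')\,T(s,\pi_n(s,c),d;\dd y)\le G[\hat V(\cdot,c')](z)\le V(s,c)+2^{-n},
\]
which is~\eqref{eq:csm}. It also gives $T(s,\pi_n(s,c),d;I)=1$. In case (b) we have $V(\cdot,\top)=0$ on $I$, so the certificate is almost-sure. The height is the one given by Lemma~\ref{lem:verif}, which is $\omega$ when $D$ is a singleton. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

By Theorems~\ref{thm:sound} and~\ref{thm:complete}, it suffices to replace a counter policy $\sigma$ by a Borel policy of the same risk. If $U$ is a singleton, there is only one policy. If $D$ is countable, let $\tau_0$ be an adversary that plays every action with a fixed positive probability at every step. For each $t$, the decision rule of $\sigma$ at time $t$ agrees $\Pr^{\sigma,\tau_0}$-almost surely with a Borel function of the history. These functions form a Borel policy $\sigma'$. For any adversary $\tau$, the law of each finite history under $(\sigma,\tau)$ is absolutely continuous with respect to its law under $(\sigma,\tau_0)$. By induction on $t$, the pairs $(\sigma,\tau)$ and $(\sigma',\tau)$ induce the same law. \qed

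\subsection{Proof of Proposition~\ref{prop:ord}}

The states are the finite words $v$ over $\Nat$, which form $A$, and the pairs $(v,j)$ with $j\in\Nat$. We take $B=\emptyset$, and $s_0$ is the empty word. Fix a nonempty tree $\mathcal T$. From $v$ the system moves to $(v,0)$. From $(v,j)$ one action leads to $(v,j+1)$. The other leads to the word $vj$ if $vj\in\mathcal T$, and to $(v,j+1)$ otherwise. The risk is $0$ if $\mathcal T$ is well-founded and $1$ otherwise.

(a) Let $\mathcal T$ be well-founded, and let $V$ have height $\lambda$. We show by induction on $\alpha\le\lambda$ that $V(v,\alpha)=1$ whenever $v\in\mathcal T$ has rank at least $\alpha$. Every allowed update at $(v,\alpha)$ is $\bot$ or some $\beta<\alpha$. For such a $\beta$, pick a child $vj$ of rank at least $\beta$. By induction, $V(vj,\gamma)=1$ for all $\gamma\le\beta$. The counter cannot grow, so~\eqref{eq:bellman} gives $V((v,l),\gamma)=1$ for all $\gamma\le\beta$, successively for $l=j,j-1,\dots,0$. Thus every allowed update at $(v,\alpha)$ leads to value $1$, and $V(v,\alpha)=1$. It remains to take a tree whose root has rank $\lambda$.

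(b) For such a rule, the set of trees that have a certificate is the projection of a Borel set, and is therefore analytic. The set of well-founded trees is not analytic~\cite[Thm.~27.1]{Kechris}. \qed

\subsection{Proof of Proposition~\ref{prop:rank}}

Suppose that $R,\epsilon,V$ exist, and let the adversary play a fixed sequence of actions. Then $V(X_t)$ is a nonnegative supermartingale, so it exceeds $r>0$ with probability at most $V(s_0)/r$. The expected number of violations before it does so is at most $V(s_0)/\epsilon(r)$. Hence
\[
 \Pr(\text{at least $n$ violations})\le\frac{V(s_0)}{r}+\frac{V(s_0)}{n\,\epsilon(r)} .
\]
Choose $r$, and then $n\ge1$, so that this bound is below $1/2$. The choice does not depend on the sequence of actions.

If $R$ is constant on the levels, every passage $x\to a_{x-1}\to x-1$ contains a violation. Picking level $n$ and firing $n$ times then yields $n$ violations with certainty.

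Otherwise, repeated bisection gives levels $x,y$ with $R(x)\ne R(y)$ and $|x-y|\le1/(2n)$. Let the adversary pick $x$ and make $n$ round trips to $y$. All $2n$ moves succeed with probability at least $1/2$, and each round trip contains a violation. Both cases contradict the bound. \qed

\subsection{Proof of Proposition~\ref{prop:meas}}

Both systems have an accepting sink and a rejecting sink. They have one pair $(A,\emptyset)$, and $A$ contains the rejecting sink. Actions not described below lead to the sink that is bad for the player who chose them.

(a) Take a Borel set $F\subseteq\Nat^\Nat\times\Nat^\Nat$ whose sections $F_x$ are all nonempty and which has no Borel uniformisation~\cite[Sect.~18]{Kechris}. The adversary picks $x$, and at the next step the controller picks $u$. The system enters the accepting sink if $u\in F_x$ and the rejecting sink otherwise. Let $A$ consist of the rejecting sink alone. By (F1), $F$ has a universally measurable selector. Together with $V(\cdot,0)=\one_A$ and $I=S\setminus A$, it gives an almost-sure certificate of height $0$. A Borel policy of risk $0$ would give a Borel kernel that assigns probability one to each $F_x$. Such a kernel yields a Borel uniformisation~\cite[Cor.~18.7]{Kechris}, a contradiction.

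(b) The adversary picks a linear order $x$ on $\Nat$. The controller then either submits a sequence in $\Nat^\Nat$ or issues a challenge. A submission leads to the accepting sink if the sequence is strictly descending in $x$, and to the rejecting sink otherwise. After a challenge, the adversary picks some $n$, and the system enters the state $(x,n)\in A$. From $(x,n)$ the adversary may move to any $(x,m)$ with $m<_xn$.

The ill-founded orders form an analytic set, and on this set (F1) selects a descending sequence in a universally measurable way. Submitting this sequence when it exists, and challenging otherwise, gives a policy of risk $0$.

Now let $V$ have countable height $\lambda$, and let $x$ be a well-order with an element of rank $\lambda$. By induction on $\alpha$, inequality~\eqref{eq:bellman} gives $V((x,n),\alpha)=1$ whenever $n$ has rank at least $\alpha$. In the same way, $V=1$ at the rejecting sink. So at $x$ every action of the controller leads to value $1$, for every counter value. Since the adversary can pick $x$, we obtain $V(s_0,\top)=1$. \qed

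\end{document}
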